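\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\def\Cob{\mathbf{Cob}}
\def\Vect{\mathbf{Vect}}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\SS{\mathbb{S}}
\def\K{\mathcal{K}}
\def\T{\mathcal{T}}
\def\D{\mathcal{D}}
\def\Id{\mathrm{Id}}

\begin{document}

\title{Gap theorems for the growth of TQFTs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a functor from the category of connected oriented $n$-manifolds and cobordisms to finite-dimensional vector spaces either inverts every cobordism, or has dimension at least $2^g$ on connected sums of some manifold with $g$ copies of a product of two spheres. This holds for every $n \ge 2$, over every field, and without any monoidal structure, and the base~$2$ is optimal. In particular, the state spaces of every non-constant invariant of closed 3-manifolds have dimension at least $2^{g-1}$ in genus~$g$. For knots, we show that the state spaces of an invariant grow either polynomially or at least exponentially, and that the first case occurs precisely for the Vassiliev invariants. The proof also answers a question of Stanford: every delta finite-type knot invariant of order~$d$ is a Vassiliev invariant of order at most~$3d$, and this bound is sharp.
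\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\F$ and an integer $n \ge 2$, and write $\Vect$ for the category of finite-dimensional $\F$-vector spaces. Let $\Cob_n^0$ be the category of non-empty closed connected $n$-manifolds and equivalence classes of connected cobordisms. Manifolds are smooth and oriented, and diffeomorphisms preserve the orientation. For $1 \le k \le n-1$, we put $P_k = S^k \times S^{n-k}$, and $\Sigma_g$ is the closed surface of genus~$g$.

A TQFT in the sense of Atiyah~\cite{At} restricts to a functor $\Cob_n^0 \to \Vect$. So does any lax monoidal TQFT with finite-dimensional values. Juh\'asz~\cite{Ju} gave a presentation of $\Cob_n^0$ in terms of surgeries, and applied his presentation to the classification of (2+1)-dimensional TQFTs. One consequence was that a small theory is degenerate: over~$\C$, if $\dim F(\Sigma_g) < 2g$ for infinitely many~$g$, then all mapping class groups act trivially~\cite[Proposition~7.5]{Ju}. This rests on the work of Franks and Handel~\cite{FH} on low-dimensional representations of mapping class groups.

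We determine how small a non-trivial theory can be. Our first main result shows that the true threshold is exponential, and that it is the same in all dimensions.

\begin{thm}\label{thm:gap}
For a functor $F \colon \Cob_n^0 \to \Vect$, exactly one of the following holds.
\begin{enumerate}
\item The map $F(W)$ is an isomorphism for every cobordism $W$.
\item There are a connected $n$-manifold $M$ and a $k \in \{1,\dots,n-1\}$ such that
\[
\dim F(M \,\#\, gP_k) \ge 2^g \quad \text{for every } g \ge 0.
\]
\end{enumerate}
\end{thm}

Here $gP_k$ is the connected sum of $g$ copies of~$P_k$. The base~$2$ cannot be increased for any~$n$; see Section~\ref{sec:examples}. The closest invertibility criterion that we know is due to Schommer-Pries~\cite{SP}, and it concerns once-extended monoidal theories. Theorem~\ref{thm:gap} uses neither corners nor disjoint unions.

Since no monoidal structure is needed, we can apply this circle of ideas to arbitrary manifold invariants, through the universal construction of Blanchet, Habegger, Masbaum, and Vogel~\cite{BHMV}.

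\begin{defn}\label{def:rank}
Let $f$ be an $\F$-valued diffeomorphism invariant of closed connected $(n+1)$-manifolds, and let $M$ be a closed connected $n$-manifold. We write $r_f(M)$ for the rank, possibly infinite, of the matrix
\[
\bigl( f(W \cup_M W') \bigr)_{W,\,W'},
\]
where $W$ and $W'$ range over the compact connected manifolds with boundary $M$ and~$-M$, respectively.
\end{defn}

If $f$ is computed by a TQFT $F$, then $r_f(M) \le \dim F(M)$. Matrices of this kind are called connection matrices in graph theory; see Freedman, Lov\'asz, and Schrijver~\cite{FLS}.

\begin{thm}\label{thm:closed}
Let $f$ be an invariant of closed connected $(n+1)$-manifolds. Then at least one of the following holds.
\begin{enumerate}
\item We have $f(X) = f(X')$ whenever there is a connected cobordism $Y$ from $X$ to $X'$ with $\chi(Y) = \chi(X)$.
\item There is a $k \in \{1,\dots,n-1\}$ such that $r_f(gP_k) \ge 2^{g-1}$ for every $g \ge 1$.
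\end{enumerate}
\end{thm}

The condition on $Y$ is the one that appears in Reinhart's vector field cobordism~\cite{Re}.

\subsection{Applications in dimensions three and four}

In low dimensions, the first alternative in each theorem becomes very restrictive.

\begin{cor}\label{cor:surfaces}
Suppose that $F \colon \Cob_2^0 \to \Vect$ satisfies
\[
\liminf_{g \to \infty} 2^{-g} \dim F(\Sigma_g) = 0.
\]
Then $F$ is naturally isomorphic to a constant functor.
\end{cor}

Thus $2g$ can be replaced by $o(2^g)$ in the result of Juh\'asz quoted above, the field can be arbitrary, and the conclusion holds for all connected cobordisms.

\begin{cor}\label{cor:low}
Every non-constant invariant $f$ of closed connected 3-manifolds satisfies $r_f(\Sigma_g) \ge 2^{g-1}$ for $g \ge 1$. If an invariant $f$ of closed connected 4-manifolds distinguishes two manifolds with the same Euler characteristic and signature, then $r_f\bigl(g(S^1 \times S^2)\bigr) \ge 2^{g-1}$ for $g \ge 1$.
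\end{cor}

Both bounds are attained up to a factor of two. Funar~\cite{Fu} associated a lax monoidal theory to every multiplicative 3-manifold invariant. By Corollary~\ref{cor:low}, only the trivial one has subexponential growth.

\subsection{Knot invariants}

There is also a gap for knots, but now the invariants below the gap form a rich and familiar class. Decompose $S^3$ into two balls $B$ and $B'$, and mark points $p_1,\dots,p_{2N}$ on their common boundary. Let $\T_N$ be the set of tangles in $B$, up to isotopy relative to the boundary, that consist of oriented arcs from $p_{2i-1}$ to $p_{2i}$ for $1 \le i \le N$. Let $\T_N'$ be the set of tangles in $B'$ that consist of arcs from $p_{2i}$ to $p_{2i+1}$, where $p_{2N+1} = p_1$. For an $\F$-valued invariant $f$ of oriented knots, we let $r_f(N)$ be the rank of the matrix
\[
\bigl( f(T \cup T') \bigr)_{T \in \T_N,\; T' \in \T_N'}.
\]
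For example, the Jones polynomial has $r_f(N) \le 4^N$. The following characterizes finite type invariants without referring to singular knots or to any local move. It is an analogue of Gromov's theorem on groups of polynomial growth~\cite{Gr}.

\begin{thm}\label{thm:knots}
For a knot invariant $f$, the following are equivalent.
\begin{enumerate}
\item The invariant $f$ is a Vassiliev invariant.
\item The function $r_f(N)$ is bounded by a polynomial in $N$.
\item We have $r_f(9l) < 3^l$ for at least one $l \ge 1$.
\end{enumerate}
If $f$ has order exactly $m \ge 1$, then there are constants $c, C > 0$ such that
\[
c\,N^{\lceil m/3 \rceil} \le r_f(N) \le C\, N^{m}
\]
for all large~$N$. If $f$ is not a Vassiliev invariant, then $r_f(N) \ge 3^{\lfloor N/9 \rfloor}$ for $N \ge 9$.
\end{thm}

In particular, a rational knot invariant has subexponential growth if and only if it is a linear function of a finite truncation of the Kontsevich integral. Earlier characterizations of Vassiliev invariants, such as that of Eisermann~\cite{Ei}, involve the values of $f$ along families of twisted knots. Bar-Natan~\cite{BN} bounded these values polynomially in the crossing number.

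A rank bound does not control crossing changes directly. What it controls are delta moves. Stanford~\cite{St} studied the finite type theory based on these moves, and showed that a Vassiliev invariant of order at most $2d+1$ has delta order at most~$d$. He left open whether the delta theory contains any other invariants. We need the answer to prove Theorem~\ref{thm:knots}.

\begin{thm}\label{thm:delta}
A knot invariant of delta order at most $d$, with values in any abelian group, is a Vassiliev invariant of order at most $3d$. The bound $3d$ is sharp for every $d$.
\end{thm}

Comparison theorems of this type were proved by Conant, Mostovoy, and Stanford~\cite{CMS} for the band-pass move, and by Garoufalidis, Goussarov, and Polyak~\cite{GGP} for several filtrations on homology spheres.

The lower bounds in this paper come from embedding a large triangular or diagonal matrix into a gluing pairing. This is the standard rank method of communication complexity~\cite{KN}. The link between polynomial growth and vanishing of iterated differences is familiar for functors on vector spaces; see Eilenberg and Mac Lane~\cite{EM} and Kuhn~\cite{Ku}. The new ingredients are the topological constructions of these matrices, and Theorem~\ref{thm:delta}.

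Our results describe only the range below the gap. They do not classify the theories of exponential growth, which include the Reshetikhin--Turaev theories, and they do not decide which TQFTs extend to codimension two. We also do not expect the base $3^{1/9}$ in Theorem~\ref{thm:knots} to be optimal.

\subsection*{Organization}

Section~\ref{sec:prelim} recalls the surgery relations and the universal construction. We prove Theorem~\ref{thm:gap} in Section~\ref{sec:gap}, and Theorem~\ref{thm:closed} in Section~\ref{sec:closed}. Section~\ref{sec:knots} contains the proofs of Theorems~\ref{thm:knots} and~\ref{thm:delta}, and can be read on its own. The examples that show sharpness are in Section~\ref{sec:examples}.

\section{Surgery maps and state spaces}\label{sec:prelim}

\subsection{The connected cobordism category}

A framed $k$-sphere in an $n$-manifold $M$ is an embedding $\SS \colon S^k \times D^{n-k} \hookrightarrow M$. We follow the conventions of~\cite{Ju}. So $M(\SS)$ is the result of surgery on $\SS$, the trace of the surgery is $W(\SS) \colon M \to M(\SS)$, the attaching sphere is $a(\SS) \subset M$, and the belt sphere is $b(\SS) \subset M(\SS)$. Surgery on the framed belt sphere returns $M$, and we call it the \emph{dual surgery}. The dual of a $k$-surgery is an $(n-k-1)$-surgery. We identify a diffeomorphism with its mapping cylinder.

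By~\cite[Theorem~1.7]{Ju}, the category $\Cob_n^0$ is generated by diffeomorphisms and by the cobordisms $W(\SS)$ for which $0 \le k \le n-1$ and both $M$ and $M(\SS)$ are connected. We use the following four of the relations in~\cite[Definition~1.4]{Ju}.
\begin{enumerate}
\item[(R1)] Isotopic diffeomorphisms give the same morphism.
\item[(R2)] For a diffeomorphism $d \colon M \to M'$, we have $W(d \circ \SS) \circ d = d^{\SS} \circ W(\SS)$, where $d^\SS$ is the induced diffeomorphism of the surgered manifolds.
\item[(R3)] Surgeries on disjoint framed spheres commute.
\item[(R4)] If $\SS' \subset M(\SS)$, and $a(\SS')$ meets $b(\SS)$ transversely in a single point, then $W(\SS') \circ W(\SS)$ is a diffeomorphism. It is the identity away from the two surgeries.
\end{enumerate}

\subsection{The universal construction}

Let $f$ be as in Definition~\ref{def:rank}. Take the vector space with basis the connected manifolds $W$ with boundary $M$. Divide it by the subspace of those combinations that pair to zero, under $f(W \cup_M W')$, with every connected~$W'$. The quotient $V_f(M)$ has dimension $r_f(M)$.

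Gluing on a cobordism $C \colon M \to M'$ preserves these subspaces, since $C \cup W'$ is connected whenever $W'$ is. Hence $V_f$ is a functor from $\Cob_n^0$ to vector spaces of arbitrary dimension.

\section{The gap theorem}\label{sec:gap}

The main point is that a single vector killed by a surgery map gives rise to $2^g$ independent vectors after $g$ stabilizations.

\begin{prop}\label{prop:key}
Let $F$ be a functor from $\Cob_n^0$ to vector spaces of arbitrary dimension. Let $\SS$ be a framed $k$-sphere in a connected manifold $M$, where $1 \le k \le n-1$, and suppose that $M(\SS)$ is connected. Then, for every $g \ge 0$,
\[
\dim F(M \,\#\, gP_k) \ge 2^g \cdot \dim \ker F(W(\SS)).
\]
\end{prop}

\begin{proof}
Choose disjoint disks $D_1,\dots,D_g \subset D^{n-k}$, and let $R_i = \SS(S^k \times D_i)$. We identify each $R_i$ with $S^k \times D^{n-k}$ by rescaling, and fix a point $x \in S^k$. Consider the following two disjoint framed spheres in $R_i$.
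\begin{itemize}
\item The $k$-sphere $\SS_i = S^k \times \frac12 D^{n-k}$. It is isotopic to $\SS$ in~$M$.
\item The $(n-k-1)$-sphere $m_i$ bounding the disk $\Delta_i = \{x\} \times \frac34 D^{n-k}$. It is framed by the radial direction and by a small neighborhood of $x$ in $S^k$.
\end{itemize}
Each $m_i$ is a standard unknotted sphere. So surgery on all of them produces a manifold $N \cong M \,\#\, gP_k$.

In $N$, the part of $\Delta_i$ that survives the surgery is capped off by a parallel copy of the core of the handle. This gives a framed $(n-k)$-sphere $c_i$. Its attaching sphere meets each of $b(m_i)$ and $a(\SS_i)$ transversely in one point. We write
\[
a_i = W(m_i), \qquad \alpha_i = W(c_i), \qquad \beta_i = W(\SS_i),
\]
and let $\omega_i$ be the trace of the surgery dual to $\alpha_i$. The belt sphere of $\omega_i$ is $a(c_i)$. By (R4),
\begin{equation}\label{eq:cancel}
\alpha_i \circ a_i \quad \text{and} \quad \beta_i \circ \omega_i \quad \text{are diffeomorphisms.}
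\end{equation}

All these operations take place in the $i$-th region. By (R3), operations with different indices commute. By~\eqref{eq:cancel}, the $i$-th region is diffeomorphic, relative to its boundary, to $R_i$ or to $R_i \,\#\, P_k$ after each of the compositions $a_i$, $\alpha_i a_i$, $\omega_i\alpha_i a_i$, and $\beta_i a_i$. So every intermediate manifold in the products below is connected.

For subsets $U$ and $T$ of $[g] = \{1,\dots,g\}$, set
\[
A_U = \prod_{i \notin U} (\omega_i \alpha_i) \circ \prod_{i \in [g]} a_i \colon M \to N,
\qquad
B_T = \prod_{i \in T} \beta_i \circ \prod_{i \notin T} \alpha_i,
\]
where $B_T$ has source $N$. Regrouping by index, we get $B_T \circ A_U = \prod_i L_i$, where
\[
L_i =
\begin{cases}
\beta_i a_i & \text{if } i \in U \cap T,\\
\alpha_i a_i & \text{if } i \in U \setminus T,\\
(\beta_i \omega_i)(\alpha_i a_i) & \text{if } i \in T \setminus U,\\
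\alpha_i \omega_i \alpha_i a_i & \text{otherwise.}
\end{cases}
\]
We draw two conclusions.

First, if $T = [g] \setminus U$, then only the second and third cases occur. So $B_T \circ A_U$ is a diffeomorphism by~\eqref{eq:cancel}.

Second, suppose that $i \in U \cap T$. We perform $L_i$ before the other factors. As $m_i$ and $\SS_i$ are disjoint in $M$, we can also perform $\beta_i$ before $a_i$. The manifold $M(\SS_i)$ is connected, so $B_T \circ A_U$ factors through $W(\SS_i)$ in $\Cob_n^0$. By (R1) and (R2), it factors through $W(\SS)$. Therefore $F(B_T \circ A_U)$ vanishes on $K = \ker F(W(\SS))$.

We claim that the map
\[
\bigoplus_{U \subseteq [g]} K \to F(N), \qquad (x_U) \mapsto \sum_U F(A_U)\,x_U,
\]
is injective. Suppose that a non-zero family $(x_U)$ maps to zero, and let $U$ be minimal under inclusion with $x_U \ne 0$. Apply $F(B_T)$ for $T = [g] \setminus U$. The terms indexed by sets $U' \not\subseteq U$ vanish by the second conclusion. Those indexed by proper subsets of $U$ vanish by minimality. What remains is $F(B_T \circ A_U)\,x_U = 0$, which contradicts the first conclusion.
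\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
The alternatives exclude each other, since (1) implies that $\dim F(M \,\#\, gP_k)$ is independent of~$g$.

Suppose that (2) fails. By Proposition~\ref{prop:key}, every $k$-surgery between connected manifolds with $1 \le k \le n-1$ induces an injective map. A $0$-surgery on a connected manifold can be canceled by a $1$-surgery, so it also induces an injective map, by (R4). Hence, for every generator $W(\SS)$, both $F(W(\SS))$ and the map induced by the dual surgery are injective. It follows that $\dim F(M) = \dim F(M(\SS))$, and that $F(W(\SS))$ is an isomorphism. Diffeomorphisms induce isomorphisms, so (1) holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:surfaces}]
Alternative (2) of Theorem~\ref{thm:gap} would give an $h$ such that $\dim F(\Sigma_{h+g}) \ge 2^g$ for all $g$, contrary to the hypothesis. So $F$ inverts every cobordism.

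Let $c$ be a non-separating framed circle in a surface, and let $t_c$ be the Dehn twist along a parallel copy of $c$. After surgery on $c$, this twist becomes isotopic to the identity. Hence $W(c) \circ t_c = W(c)$ by (R1) and (R2), and so $F(t_c) = \Id$. Such twists generate the mapping class group. Thus $F(d)$ depends only on the source and target of the diffeomorphism~$d$, and we use these maps to identify the spaces assigned to surfaces of the same genus.

Any two framed $0$-spheres in $\Sigma_g$ differ by a diffeomorphism, and so do any two non-separating framed circles. By (R2), there is a single $0$-surgery map $F(\Sigma_g) \to F(\Sigma_{g+1})$ and a single $1$-surgery map $F(\Sigma_{g+1}) \to F(\Sigma_g)$. By (R4), they are inverse to each other. Identifying all the spaces $F(\Sigma_g)$ along these maps turns every generator into the identity.
\end{proof}

\section{Invariants of closed manifolds}\label{sec:closed}

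\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Write $V = V_f$. For $1 \le k \le n-1$, surgery on the sphere $S^k \times \{\mathrm{pt}\} \subset P_k$ gives $S^n$, and hence a map
\[
\beta_k \colon V(P_k) \to V(S^n).
\]
If some $\beta_k$ is not injective, then Proposition~\ref{prop:key} for $M = P_k$ gives alternative~(2). So suppose that every $\beta_k$ is injective.

Let $A_k$ and $A_k'$ be the cobordisms from $S^n$ to $P_k$ obtained by removing a ball from $S^k \times D^{n-k+1}$ and from $D^{k+1} \times S^{n-k}$, respectively. By (R4), the map $\beta_k \circ V(A_k)$ is an isomorphism. As $\beta_k$ is injective, $V(A_k)$ is an isomorphism. The same holds for $V(A_k')$, since $A_k'$ is $A_{n-k}$ followed by a diffeomorphism.

For a closed connected $(n+1)$-manifold $X$, remove two balls from $X$ and let $u(X) \in \operatorname{End} V(S^n)$ be the map induced by the resulting cobordism. Then
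\[
u(S^{n+1}) = \Id, \qquad u(X \,\#\, X') = u(X)\,u(X'),
\]
and $f(X)$ is a fixed matrix coefficient of $u(X)$.

Let $X'$ be obtained from $X$ by a $k$-surgery, where $1 \le k \le n-1$. The complement of the framed sphere in $X$ is connected. Removing a ball from it gives a cobordism $E \colon P_k \to S^n$, and we have $u(X) = V(E)V(A_k)$ and $u(X') = V(E)V(A_k')$. Hence
\begin{equation}\label{eq:uk}
u(X') = u(X)\,u_k, \quad \text{where } u_k = V(A_k)^{-1}V(A_k').
\end{equation}
A $0$-surgery on $X$ is a connected sum with $S^1 \times S^n$. So the first equation in~\eqref{eq:uk} also holds for $k = 0$, with $u_0 = u(S^1 \times S^n)$.

For $0 \le k \le n-2$, a trivial $k$-surgery on $S^{n+1}$ is canceled by a $(k+1)$-surgery, which gives $u_k u_{k+1} = \Id$. Thus $u_0$ is invertible, and $u_k = u_0^{(-1)^k}$ for $k \le n-1$. A trivial $(n-1)$-surgery on $S^{n+1}$ gives $S^n \times S^1$, so $u_{n-1} = u_0$. An $n$-surgery between connected manifolds is the reverse of a $0$-surgery. It therefore multiplies $u$ by $u_0^{-1} = u_{n-1}^{-1} = u_0^{(-1)^n}$. In summary, every $k$-surgery between connected manifolds multiplies $u$ by $u_0^{(-1)^k}$.

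Now let $Y$ be a connected cobordism from $X$ to $X'$. It has a handle decomposition ordered by index, without handles of index $0$ or $n+2$, and all the levels of such a decomposition are connected. A handle of index $k+1$ performs a $k$-surgery. Consequently,
\[
u(X') = u(X)\,u_0^{\chi(X) - \chi(Y)},
\]
and alternative (1) follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:low}]
Any two closed connected 3-manifolds are joined by a connected cobordism $Y$. Connected sum with $\C P^2$ raises $\chi(Y)$ by one, and connected sum with $S^1 \times S^3$ lowers it by two, so we can arrange that $\chi(Y) = 0$. Hence alternative (1) of Theorem~\ref{thm:closed} says that $f$ is constant. In alternative (2), we have $gP_1 = \Sigma_g$.

Two closed connected 4-manifolds $X$ and $X'$ with the same signature are joined by a connected cobordism $Y$, and $\chi(Y) = (\chi(X) + \chi(X'))/2$. So alternative (1) says that $f$ depends only on the Euler characteristic and the signature. In alternative (2), both $P_1$ and $P_2$ are diffeomorphic to $S^1 \times S^2$.
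\end{proof}

\section{Knot invariants}\label{sec:knots}

\subsection{Claspers}

We use the calculus of claspers of Habiro~\cite{Ha}. A \emph{strict tree} for a knot $K$ is a tree clasper all of whose leaves are disk-leaves. Its \emph{degree} is the number of its nodes plus one. It is \emph{simple} if each disk-leaf meets $K$ once, and \emph{linear} if its nodes lie on a single path. Surgery along a strict tree $T$ gives a knot $K^T$, which differs from $K$ by crossing changes inside a regular neighborhood of~$T$.

Surgery along a simple tree of degree $k$ is a $C_k$-move, and these moves generate $C_k$-equivalence. The $C_2$-move is the delta move. Let $\K$ be the monoid of oriented knots under connected sum, with unit the unknot $O$. We need the following published results.
\begin{enumerate}
\item[(C1)] If a leaf of a tree clasper bounds a disk, compatibly with its framing, whose interior misses the knot and all claspers, then surgery on that tree has no effect~\cite[Section~3]{Ha}.
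\item[(C2)] Surgery along a strict tree of degree at least $k$ is realized by a sequence of $C_k$-moves inside a regular neighborhood of the tree~\cite[Proposition~3.7 and Theorem~3.17]{Ha}.
\item[(C3)] $C_k$-equivalence is generated by surgeries along simple linear trees of degree~$k$. This is due to Habiro; see \cite{TY}, where these are called one-branched moves, and~\cite{CT}.
\item[(C4)] Every knot is $C_2$-equivalent to the unknot~\cite{MN}.
\item[(C5)] The quotient $\K/C_{k+1}$ is an abelian group, and the projection $\K \to \K/C_{k+1}$ is a Vassiliev invariant of order at most $k$~\cite[Theorem~6.17]{Ha}.
\end{enumerate}

For disjoint strict trees $T_1,\dots,T_l$, put
\[
[K;T_1,\dots,T_l] = \sum_{U \subseteq [l]} (-1)^{l-|U|} K^{\bigcup_{i \in U} T_i} \in \Z\K.
\]
Let $\D_l \subset \Z\K$ be the subgroup spanned by these elements when all the $T_i$ are simple of degree two. Then $\D_{l+1} \subseteq \D_l$ and $\D_i \,\#\, \D_j \subseteq \D_{i+j}$. A knot invariant has \emph{delta order at most $d$} if its linear extension vanishes on~$\D_{d+1}$.

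The next lemma is a standard clasper construction. We include its proof since we need to know how the pieces meet the knot.

\begin{lem}\label{lem:split}
Let $T$ be a simple tree for $K$. Choose $j-1$ distinct nodes of $T$, and for each of them a disk-leaf joined to it by an edge. Deleting these nodes, leaves, and edges leaves $j$ components. Then there are a knot $K'$ and disjoint strict trees $T_1,\dots,T_j$ for $K'$ with the following properties.
\begin{enumerate}
\item The $T_i$ are these components, with a new disk-leaf at each cut end. Each new disk-leaf meets $K'$ twice.
\item Surgery on $K'$ along all the $T_i$ gives $K^T$.
\item Surgery on $K'$ along any proper subcollection of the $T_i$, including the empty one, gives $K$.
\end{enumerate}
The construction and the isotopies are supported in a regular neighborhood of $T$.
\end{lem}

\begin{proof}
By definition, a node stands for three leaves $u$, $v$, and $w$ that form Borromean rings in a small ball. Make this replacement at each chosen node, where $w$ is the leaf joined to the chosen disk-leaf. Then $w$ and this disk-leaf form a basic clasper. Surgery on it replaces the strand through the disk-leaf by its band sum with $w$ along the edge. Let $K'$ be the result of all these surgeries.

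The leaves $u$ and $v$ bound disjoint disks, each of which meets $w$ twice. Using these as disk-leaves gives (1) and (2).

Any two of the Borromean rings form an unlink. Take a non-empty proper subcollection. Since $T$ is connected, one of its trees has a leaf $u$ whose partner $v$ belongs to an omitted tree. Then $u$ bounds a disk as in (C1), and we may omit the tree containing $u$ as well. Continuing, we omit all the trees. Finally, $K'$ is isotopic to $K$, because each $w$ is now a trivial loop in its ball. This proves (3).
\end{proof}

\subsection{Delta finite-type invariants}

\begin{lem}\label{lem:depth}
If $K$ and $L$ are $C_k$-equivalent and $k \ge 2$, then $K - L \in \D_{\lfloor k/2 \rfloor}$.
\end{lem}

\begin{proof}
By (C3), we may assume that $L = K^T$ for a simple linear tree $T$. Let $\nu_1,\dots,\nu_{k-1}$ be its nodes, in order, and put $j = \lfloor k/2 \rfloor$. Apply Lemma~\ref{lem:split} at the nodes $\nu_2,\nu_4,\dots,\nu_{2j-2}$. Each of the resulting $j$ trees contains a node, so has degree at least two. By parts (2) and (3) of that lemma,
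\[
K^T - K = [K';T_1,\dots,T_j].
\]
By (C2), surgery on $T_i$ is a sequence of delta moves in a ball around $T_i$, and these balls are disjoint. Write the change in each ball as a telescoping sum over the corresponding sequence. Expanding the bracket multilinearly, we obtain an element of~$\D_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:delta}]
Let $f$ vanish on $\D_{d+1}$. By Lemma~\ref{lem:depth}, $f$ factors through the abelian group $G = \K/C_{2d+2}$, which we write multiplicatively. Let $\psi \colon \K \to G$ be the projection. Let $G_k \le G$ be the image of the set of knots that are $C_k$-equivalent to $O$, and put
\[
w(k) = \max\{1, \lfloor k/2 \rfloor\}.
\]
Note that $w(k) \ge k/3$. By Lemma~\ref{lem:depth} and (C4), for each $c \in G_k$ the element $c - 1 \in \Z[G]$ lifts to $\D_{w(k)}$. Hence, for $c_0 \in G$ and $c_i \in G_{k_i}$,
\begin{equation}\label{eq:vanish}
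f\Bigl( c_0 \prod_i (c_i - 1) \Bigr) = 0 \quad \text{whenever} \quad \sum_i w(k_i) > d.
\end{equation}

Consider a singular knot whose set of double points $A$ has $3d+1$ elements. For $U \subseteq A$, let $K_U$ be the resolution that is positive exactly on $U$. Define
\[
c_V = \prod_{U \subseteq V} \psi(K_U)^{(-1)^{|V \setminus U|}} \in G.
\]
By M\"obius inversion, $\psi(K_U) = \prod_{V \subseteq U} c_V$. Moreover, $c_V \in G_{|V|}$ for $V \ne \emptyset$. Indeed, if $|V| \le 2d+2$, then the image of $c_V$ in $\K/C_{|V|}$ is a $|V|$-fold difference of an invariant of order at most $|V|-1$, by (C5). If $|V| > 2d+2$, then $c_V = 1$ for the same reason.

In $\Z[G]$, write $c_V = 1 + (c_V - 1)$ for each $V \ne \emptyset$ and expand. This gives
\[
\psi(K_U) = c_\emptyset \sum_{\mathcal{V}} \prod_{V \in \mathcal{V}} (c_V - 1),
\]
where $\mathcal{V}$ ranges over the families of non-empty subsets of $U$. In the alternating sum $\sum_U (-1)^{|A \setminus U|} \psi(K_U)$, only the families with union $A$ survive. For such a family,
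\[
\sum_{V \in \mathcal{V}} w(|V|) \ge \frac13 \sum_{V \in \mathcal{V}} |V| \ge \frac{3d+1}{3} > d.
\]
By~\eqref{eq:vanish}, $f$ vanishes on the singular knot. So $f$ has order at most $3d$.

For sharpness, let $v_3$ be a rational Vassiliev invariant of order exactly three. By Stanford's result quoted in the introduction, it has delta order at most one. By the Leibniz rule for iterated differences, $v_3^d$ has delta order at most $d$. Its Vassiliev order is exactly $3d$, because rational weight systems form a polynomial algebra.
\end{proof}

\subsection{Delta moves and the rank}

We now split a delta move into two halves that lie on opposite sides of a sphere, and that have no effect unless both are performed. Parallel copies of the move then produce a large identity matrix.

\begin{prop}\label{prop:knotrank}
Suppose that $f$ does not vanish on $\D_l$, where $l \ge 1$. Then $r_f(N) \ge q^l$ for all $q \ge 1$ and $N \ge 3ql$.
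\end{prop}

\begin{proof}
Choose disjoint simple trees $G_1,\dots,G_l$ of degree two for a knot $K$ such that
\[
\lambda = f([K;G_1,\dots,G_l]) \ne 0.
\]
A regular neighborhood of $G_i$ is a product $D^2 \times I$ that meets $K$ in three vertical strands, with $G_i$ lying in one level. Take $q$ parallel copies $G_i^1,\dots,G_i^q$ in distinct levels. Apply Lemma~\ref{lem:split} to the node of each copy, working in disjoint slabs. We obtain a single knot $K'$, and disjoint strict trees $A_i^s$ and $B_i^s$ of degree one for $i \in [l]$ and $s \in [q]$. Inside the $i$-th neighborhood, the following hold.
\begin{itemize}
\item Surgery on $A_i^s \cup B_i^s$ has the same effect as surgery on $K$ along $G_i$.
\item Surgery on $A_i^s \cup B_i^t$ for $s \ne t$, or on $B_i^t$ alone, gives back $K$.
\end{itemize}

Each $A_i^s$, together with its disk-leaves, is a disk that meets $K'$ in three points. Take thin regular neighborhoods of these $ql$ disks, and of $N - 3ql$ further points of $K'$. Join them into a ball $B$ by tubes that avoid $K'$ and all the $B_i^t$. Then $K' \cap B$ consists of $N$ arcs, every $A_i^s$ lies inside $B$, and every $B_i^t$ lies outside. Number the points of $K' \cap \partial B$ in order along the knot. This identifies $T = K' \cap B$ with an element of $\T_N$, and the complementary tangle $T'$ with an element of $\T_N'$. Surgeries along strict trees preserve these two sets.

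For $s = (s_1,\dots,s_l)$ and $t = (t_1,\dots,t_l)$ in $[q]^l$, let
\[
x_s = \sum_{U \subseteq [l]} (-1)^{l-|U|}\, T^{\bigcup_{i \in U} A_i^{s_i}} \in \F\T_N,
\qquad
y_t = (T')^{\bigcup_{i \in [l]} B_i^{t_i}} \in \T_N'.
\]
Put $E = \{\, i : s_i = t_i \,\}$. Then
\[
f(x_s \cup y_t) = \sum_{U \subseteq [l]} (-1)^{l-|U|} f\bigl( K^{\bigcup_{i \in U \cap E} G_i} \bigr).
\]
If $s = t$, this equals $\lambda$. If $s \ne t$, the terms cancel in pairs. So the matrix $(f(x_s \cup y_t))$ is $\lambda$ times the identity matrix of size $q^l$, and $r_f(N) \ge q^l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:knots}]
Constant invariants have $r_f(N) \le 1$. Suppose that $f$ has order at most $m$, where $m \ge 1$. Let $J_a \subseteq \F\T_N$ be the span of the singular tangles with $a$ double points, and define $J_a' \subseteq \F\T_N'$ similarly. Singular tangles in a ball with the same chord diagram differ by crossing changes. So $J_a/J_{a+1}$ is spanned by the chord diagrams with $a$ chords on $N$ arcs, of which there are $O(N^{2a})$.

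Put $a = \lfloor m/2 \rfloor$ and $b = m-1-a \le a$. The pairing defined by $f$ vanishes on $J_{a+1} \times J_{b+1}'$, since $a + b + 2 = m+1$. Therefore
\[
r_f(N) \le \operatorname{codim} J_{a+1} + \operatorname{codim} J_{b+1}' = O(N^{2a}) = O(N^m).
\]
Hence (1) implies (2), and clearly (2) implies (3).

Now suppose that $f$ is not a Vassiliev invariant of order at most $3(l-1)$. By Theorem~\ref{thm:delta}, $f$ does not vanish on $\D_l$. By Proposition~\ref{prop:knotrank},
\begin{equation}\label{eq:lower}
r_f(N) \ge \lfloor N/3l \rfloor^{\,l} \quad \text{for } N \ge 3l.
\end{equation}
Taking $N = 9l$ shows that (3) implies (1). If $f$ has order exactly $m$, then~\eqref{eq:lower} applies with $l = \lceil m/3 \rceil$. If $f$ is not a Vassiliev invariant, it applies with $l = \lfloor N/9 \rfloor$. These are the two lower bounds in the statement.
\end{proof}

\section{Examples}\label{sec:examples}

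We conclude by showing that the base $2$ in Theorems~\ref{thm:gap} and~\ref{thm:closed} is optimal. We write $\F_2$ for the field with two elements.

\begin{ex}
Let $F(M)$ be the $\F$-vector space with basis $H^1(M;\F_2)$. For a cobordism $W \colon M \to M'$ and $x \in H^1(M;\F_2)$, let $F(W)x$ be the sum of the classes $y|_{M'}$ over all $y \in H^1(W;\F_2)$ that restrict to~$x$. Since we only glue along connected manifolds, the Mayer--Vietoris sequence shows that $F$ is a functor on $\Cob_n^0$. Up to normalization, this is the gauge theory of the group~$\Z/2$.

For $n \ge 3$, we have $\dim F(M \,\#\, gP_k) = 2^g \dim F(M)$ if $k \in \{1,n-1\}$, and the dimension is independent of $g$ otherwise. The associated closed invariant is $f(X) = |H^1(X;\F_2)|$. If $\F = \Q$ and $n = 3$, it distinguishes $S^4$ from $(S^1 \times S^3) \,\#\, (S^2 \times S^2)$, and it satisfies $r_f(g(S^1 \times S^2)) \le 2^g$.
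\end{ex}

For $n = 2$, this theory has dimension $4^g$ in genus $g$. A smaller example exists in characteristic two.

\begin{prop}
For a closed connected 3-manifold $X$, let $f(X) \in \F_2$ be $1$ if $H_1(X;\F_2) = 0$, and $0$ otherwise. Then
\[
2^{g-1} \le r_f(\Sigma_g) \le 2^g \quad \text{for every } g \ge 1.
\]
\end{prop}

\begin{proof}
The lower bound is Corollary~\ref{cor:low}. Let $H = H_1(\Sigma_g;\F_2)$. If $H \to H_1(W;\F_2)$ is not onto, then the row of $W$ vanishes, and similarly for the columns. Otherwise, let $L$ and $L'$ be the Lagrangian subspaces of $H$ killed by $W$ and $W'$. Then $f(W \cup W') = 1$ if and only if $L$ and $L'$ are transverse.

Fix a symplectic basis of $H$. For a $g$-element subset $I$ of this basis, let $p_I$ be the corresponding Pl\"ucker coordinate, and let $I^c$ be the complement of~$I$. The Laplace expansion gives
\[
f(W \cup W') = \sum_I p_I(L)\, p_{I^c}(L').
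\]
Let $\iota$ exchange each basis vector with its symplectic partner. Since $L = L^\perp$, we have $p_I(L) = p_{\iota(I^c)}(L)$, and the same holds for $L'$. So the involution $I \mapsto \iota(I^c)$ preserves the summands. In characteristic two, only its fixed points contribute. These are the $2^g$ subsets that contain exactly one vector from each symplectic pair. Hence the matrix has rank at most~$2^g$.
\end{proof}

\begin{rem}
The proofs of Proposition~\ref{prop:key} and Theorem~\ref{thm:gap} only use that certain composites are isomorphisms or vanish on a subspace. So they also apply when $F$ respects composition only up to non-zero scalars, as anomalous theories do. In that setting, the bound is attained over $\C$ for $n = 2$ by the Reshetikhin--Turaev theory of $SU(2)$ at level one, whose state space in genus $g$ has dimension~$2^g$.
\end{rem}

\end{document}
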